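# Shear Viscosity of Turbulent Chiral Plasma at Arbitrary Field Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral plasma instability turns a chiral imbalance into a helical magnetic field. Scattering by this field has been estimated to give a viscosity that stays finite without collisions. We treat the particles in a prescribed static field to all orders in its amplitude and show that no such finite limit exists. At saturation the particles are strongly magnetized. A single helical mode then leaves one fifth of the collisional viscosity $\eta_C$, up to $O(\alpha)$, however long the mean free path $\ell$ is. For Gaussian helical turbulence of wave number $k$ and any amplitude, we prove that $\eta\ge\eta_C/(5+12k^2\ell^2)$ and that $\eta/\eta_C$ stays bounded away from zero as $\ell\to\infty$.

*Keywords:* Chiral imbalance, helical turbulence, anomalous viscosity, particle trapping

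## 1. Introduction

Topological fluctuations in the matter produced in heavy-ion collisions can violate P and CP locally and leave unequal numbers of right- and left-handed quarks. A magnetic field then drives a current along itself, which is the chiral magnetic effect (CME) [1]. This effect and the chiral anomaly can both be described by a kinetic equation with Berry curvature corrections [2].

The CME current makes helical magnetic fields of long wavelength unstable [3,4]. This chiral plasma instability (CPI) has been considered in the early universe and in core-collapse supernovae [3,5]. If chirality flipping is slow, the growth ends when the imbalance has been converted into magnetic helicity, and the field approaches a force-free state [6,7]. Flipping can limit the efficiency of this conversion [8], so it is useful to have transport results that hold at every amplitude.

The effect of turbulent fields on the shear viscosity is usually described by adding a decorrelation rate $\nu_A$ to the collision rate $\nu$,

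$$\eta\simeq\frac{w}{5(\nu+\nu_A)},\tag{1}$$

where $w$ is the enthalpy density. Asakawa, Bass and Müller obtained a rule of this form from quasilinear theory [9]. Kumar, Bhatt, Das and Kaw treated the CPI using resonance broadening [10]. They estimated a collisionless viscosity $\eta\sim\mu_R^2/t_c$, with $1/t_c\approx5\times10^{-7}\mu_R$ at $\alpha=1/137$.

For magnetized collisional plasmas, Malyshkin and Kulsrud argued that a tangled field leaves one fifth of the Braginskii viscosity [11,12]. That argument is local and does not cover mean free paths longer than the scale of the field. Magnetic traps are known to affect heat conduction and cosmic-ray diffusion in random fields [13].

In this paper we bound $\eta$ from both sides without expanding in the amplitude and without a closure. As in Refs. [9,10], $\eta$ refers to the particle stress in a prescribed field. For the saturated single mode the bounds meet and give $\eta$, Eq. (22). For isotropic turbulence we obtain the bounds (19), (21), (23) and (24). They show that $\eta$ diverges as $1/\nu$, so Eq. (1) fails as $\nu\to0$ for every finite amplitude.

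## 2. Linear Response Analysis and Saturation of the Chiral Instability

We consider massless fermions with $e^2=4\pi\alpha$, chemical potentials $\mu_{R,L}=\mu\pm\mu_5/2$ and $T,\mu_5\ll\mu$. We work at leading order in $k/\mu$ and $eB/\mu^2$. The Berry curvature then enters through the anomaly and the CME current $\mathbf j=\kappa\mathbf B$, with $\kappa=\alpha\mu_5/\pi$, while the orbits are governed by the Lorentz force.

For a statistically homogeneous field of wave number $k$ and particles of momentum $p=\mu$, define

$$B_0^2=\langle B^2\rangle,\quad \boldsymbol\beta=\frac{\mathbf B}{B_0},\quad \mathbf b=\frac{\mathbf B}{B},\quad \Omega=\frac{|e|B_0}{p},\quad \varepsilon=\frac\Omega k .$$

Thus $\varepsilon$ is the ratio of the field scale to the gyroradius. Absorbing the sign of $e$ in $\boldsymbol\beta$, the derivative along an orbit with unit velocity $\mathbf v$ is

$$X=\mathbf v\cdot\nabla+\Omega\,(\mathbf v\times\boldsymbol\beta)\cdot\partial_{\mathbf v}.\tag{2}$$

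Collisions are taken to be elastic, on a background moving with the mean flow. The collision operator $\mathcal C$ multiplies the $l$-th spherical harmonic in $\mathbf v$ by a rate $\nu_l$. We assume

$$0\le\nu_0\le\nu_+,\qquad 0<\nu_-\le\nu_l\le\nu_+\quad(l\ge1),$$

and write $\nu=\nu_2$ and $\ell=(\nu\nu_-)^{-1/2}$. The ratios $\nu_\pm/\nu$ are held fixed when $\nu$ varies. In the relaxation-time approximation they equal one and $\ell=1/\nu$.

Now let a weak mean flow $\sigma_{ij}x_j$, with $\sigma$ symmetric and traceless, carry the field along. In comoving coordinates the field is static and the metric is $\delta_{ij}+2\sigma_{ij}t$, so that $\dot p=-p\,\sigma_{ij}v_iv_j$. Write the perturbation of the Fermi distribution $n_0$ as $p\,n_0'\sigma_{ij}f_{ij}$. For a response varying as $e^{st}$, $s>0$, the linearized kinetic equation is

$$(M+X)f=S,\qquad M=s+\mathcal C,\qquad S_{ij}=v_iv_j-\tfrac13\delta_{ij}.\tag{3}$$

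We use the scalar product $(f,g)=\frac32\langle f_{ij}g_{ij}\rangle$, where the average is over the field and over $\mathbf v$. Then $(S,S)=1$, and $X$ is antisymmetric by Liouville's theorem.

The viscosity is defined by $-\sigma_{ij}\delta T_{ij}=2\eta\,\sigma_{ij}\sigma_{ij}$, averaged over the five independent shears. This gives

$$\eta=\frac1{15}\sum_{R,L}\int\frac{d^3p}{(2\pi)^3}\,p^2(-n_0')\,(S,f)=\frac w5(S,f),\qquad w=\frac{\mu^4}{3\pi^2},\tag{4}$$

with $s\to0$. The bounds below apply to both the upper and the lower limit as $s\to0$. Without a field, $\eta=\eta_C\equiv w/5\nu$.

Equation (3) implies $(S,f)=(f,Mf)$. For trial functions $\phi$ and $u$ with $(u,S)=0$, it also implies

$$(\phi,S)=((M-X)\phi,f),\qquad (S,f)=(S-Xu+Mu,f).$$

Apply the Cauchy–Schwarz inequality $(g,f)^2\le(g,M^{-1}g)(f,Mf)$ to each identity. The cross terms vanish by antisymmetry and by $(u,S)=0$, leaving

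$$(S,f)\ge\frac{(\phi,S)^2}{(\phi,M\phi)+(X\phi,M^{-1}X\phi)},\tag{5}$$

$$(S,f)\le(S-Xu,M^{-1}(S-Xu))+(u,Mu).\tag{6}$$

Principles of this type are known in homogenization and in kinetic theory [14]. For $X\phi=0$, Eq. (5) is a form of Mazur's bound [15]. The choice $u=0$ gives $\eta\le\eta_C$.

Next we find the field at saturation. Without shear, a stationary perturbation obeys $(X+\mathcal C)\delta n=0$. Multiplying by $\delta n$ and averaging shows that it is isotropic. Only the CME current then remains, so a static field satisfies

$$\nabla\times\mathbf B=k\mathbf B,\qquad k=\kappa.\tag{7}$$

Scattering by the field does not shift this condition. The amplitude is fixed instead by the anomaly [4,6,7].

Neglecting chirality flipping, $n_5+(\alpha/\pi)\langle\mathbf A\cdot\mathbf B\rangle$ is conserved. Here $n_5=\mu_5\mu^2/2\pi^2=\kappa\mu^2/2\pi\alpha$, and $\langle\mathbf A\cdot\mathbf B\rangle=B_0^2/k$ by Eq. (7). If the field was negligible when $\kappa=\kappa_0$, then

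$$B_0^2=\frac{\mu^2k(\kappa_0-k)}{2\alpha^2},\qquad \varepsilon^2=\frac{2\pi}{\alpha}\Big(\frac{\kappa_0}{k}-1\Big).\tag{8}$$

The fastest collisionless mode has $k_{\max}=2\kappa_0/3$ [4,10]. It therefore stops growing at

$$\varepsilon^2=\pi/\alpha,\tag{9}$$

which gives $\varepsilon\approx21$ for $\alpha=1/137$. An inverse cascade only increases $\varepsilon$. Thus the particles are strongly magnetized, although $eB_0/\mu^2\le(\alpha/2\pi)^{1/2}\mu_5/\mu$ remains small.

A large imbalance, as in Ref. [10], leads to the same regime. For $0\le\mu_L\le\mu_R$ one has $n_5\ge\mu_5\mu_R^2/6\pi^2$. Converting a fraction $\zeta$ of it at $k\le k_{\max}$ gives $\varepsilon^2\ge\pi\zeta/\alpha$ for $p\le\mu_R$. The bounds below hold for each momentum shell in Eq. (4) separately.

We study two solutions of Eq. (7). One is the single mode

$$\boldsymbol\beta=(\sin kz,\cos kz,0).\tag{10}$$

The other is the isotropic Gaussian superposition of all positive-helicity waves of wave number $k$ [16], which is our model of the turbulent state.

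## 3. Nonlinear particle-wave interaction, trapped orbits

Equation (5) shows that particles which remember their direction of motion keep the viscosity large. We now find such particles in the Gaussian field.

We shall use the following property. In any ball, the Gaussian field is arbitrarily close to any given superposition of its helical waves with nonzero probability. To see this, expand the field in a complete set of such waves with independent normal coefficients. Finitely many coefficients lie near prescribed values with nonzero probability, and the independent remainder is small with nonzero probability. Since the field obeys the Helmholtz equation, closeness in a ball also controls every derivative in a smaller ball.

It is therefore enough to construct one field with a trap that survives small perturbations. Reference [16] uses this strategy for field lines. Here we apply it to particle orbits.

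First we construct a permanent trap. In cylindrical coordinates $(r,\vartheta,z)$ put

$$\Omega\boldsymbol\beta=\nabla\psi\times\nabla\vartheta+k\psi\nabla\vartheta,\qquad \psi_{rr}-\frac{\psi_r}{r}+\psi_{zz}+k^2\psi=0.\tag{11}$$

This field solves Eq. (7). We take $\psi$ to be a finite combination of the solutions

$$rJ_1(qr)\cos\big(\sqrt{k^2-q^2}\,z\big),\qquad 0<q<k,$$

each of which gives a superposition of helical waves.

Fix $R>0$ and write $\rho=r-R$. The Taylor coefficients of $\psi(r,0)$ at $R$ can be prescribed freely through fourth order. Otherwise some nonzero combination of derivatives at $R$ would annihilate $rJ_1(qr)$ for every $q$. Expanding in $q$, it would annihilate $r^2,r^4,r^6,\dots$, whose combinations have arbitrary Taylor coefficients at $R$. This is a contradiction.

The $z$ dependence follows from Eq. (11) and evenness in $z$. We can thus choose $\psi=\psi_0+\tau\psi_1$, with a free parameter $\tau$ and

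$$\psi_0=-\rho-\frac{2\rho^2+z^2}{6R}+O(3),\qquad \psi_1=\rho^4-6\rho^2z^2+z^4+O(5).\tag{12}$$

Here $O(m)$ denotes terms of degree at least $m$.

Use the gauge $A_\vartheta=\psi/r$, $A_z=0$, $A_r=(k/r)\int_0^z\psi\,dz'$. With $\vartheta$ as the time, motion at unit speed has the Hamiltonian

$$\begin{aligned}\mathcal H&=-\psi-r\sqrt{1-(p_r-A_r)^2-p_z^2}\\&=-R+\frac R2(p_r^2+p_z^2)+\frac{2\rho^2+z^2}{6R}+O(3).\end{aligned}\tag{13}$$

The circle $\rho=z=0$ is a weakly focused betatron orbit [17]. Its frequencies are $Q_1=\sqrt{2/3}$ and $Q_2=\sqrt{1/3}$, and the numbers $1,Q_1,Q_2$ are rationally independent.

The function $\psi_1$ acts as an octupole magnet. It changes $A_r$ at fifth order, so through fourth order it changes $\mathcal H$ only by $-\tau(\rho^4-6\rho^2z^2+z^4)$. Introduce action-angle variables by $\rho=\sqrt{2a_1I_1}\cos\theta_1$ and $z=\sqrt{2a_2I_2}\cos\theta_2$, with $a_j=R/Q_j$. The Birkhoff normal form changes by the angular average of this term,

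$$-\tau\Big(\tfrac32a_1^2I_1^2-6a_1a_2I_1I_2+\tfrac32a_2^2I_2^2\Big).\tag{14}$$

The determinant of the twist matrix $\partial Q_i/\partial I_j$ is therefore a quadratic polynomial in $\tau$ with leading coefficient $-27a_1^2a_2^2$. We choose $\tau$ so that it is nonzero.

We now use the KAM theorem in the following form [18]. Suppose that an analytic symplectic map of four variables has a fixed point with multipliers $e^{\pm2\pi iQ_1}$ and $e^{\pm2\pi iQ_2}$. Suppose also that its twist matrix is nonsingular, and that $m_1Q_1+m_2Q_2$ is not an integer for integers with $0<|m_1|+|m_2|\le4$. Then every neighbourhood of the point contains invariant tori of positive total measure.

These hypotheses hold for the return map of our orbit. They persist under small changes of the field, including changes that break axial symmetry. Orbits on tori close to the circle have small $v_z$ forever. By homogeneity and the property stated above, the invariant set

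$$E=\{\text{orbits with }v_z^2\le\tfrac16\text{ at all times}\}\quad\text{has}\quad\Pr(E)>0\tag{15}$$

in the Gaussian field, for every $\varepsilon>0$.

This argument gives no control of $\Pr(E)$ at large $\varepsilon$. For that regime we use Taylor's confinement in a minimum of the field strength [19]. Set $k=1$ and consider the sum of three helical waves

$$\boldsymbol\beta_*=\big(\sin z+\tfrac12\cos y,\ \tfrac12\sin x+\cos z,\ \tfrac12\sin y+\tfrac12\cos x\big).$$

Its strength is given by

$$\beta_*^2=\tfrac32+\sin z\cos y+\sin x\cos z+\tfrac12\sin y\cos x.$$

At $\mathbf x_0=(\pi/2,0,-3\pi/4)$ the gradient of this function vanishes, and its Hessian has the positive eigenvalues $\sqrt2$ and $1/\sqrt2\pm1/2$. Thus $\mathbf x_0$ is a strict minimum, with strength $\beta_0=1-1/\sqrt2>0$. Let $\mathbf b_0$ be the field direction there.

Put $\xi=\mathbf v\cdot\mathbf b$ and $\lambda=(1-\xi^2)/\beta$. Choose a small ball $K$ about $\mathbf x_0$ and numbers $\beta_0<\beta_1<\beta_2$ such that $\beta_*>\beta_2$ on $\partial K$. Then:

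- $\lambda<1/\beta_2$ near $\partial K$.
- In $K$, the condition $\lambda\ge1/\beta_2$ implies $\xi^2\le1-\beta_0/\beta_2$. Hence it implies $(\mathbf v\cdot\mathbf b_0)^2<1/6$ if $K$ is small enough.
- $\lambda>1/\beta_1$ on some compact subset of $K\times S^2$ of volume $V_0>0$.

These strict inequalities persist for all fields in a neighbourhood $\mathcal U$ of $\boldsymbol\beta_*$. This neighbourhood has a positive probability independent of $\varepsilon$.

Kruskal's theorem [20] states that, where the field is smooth and nonzero, for every $N$ there is a function

$$\lambda^{(N)}=\lambda+\sum_{n=1}^N\varepsilon^{-n}\lambda_n,\qquad X\lambda^{(N)}=O(\varepsilon^{-N}).$$

The $\lambda_n$ depend smoothly on $\mathbf v$, the field and finitely many of its derivatives, so the estimates are uniform on $\mathcal U$. For large $\varepsilon$ the three properties above also hold for $\lambda^{(N)}$.

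Let $g$ rise smoothly from $0$ at $\lambda\le1/\beta_2$ to $1$ at $\lambda\ge1/\beta_1$. Define

$$\phi_{\boldsymbol\beta}=-\big(\mathbf b_0\mathbf b_0-\tfrac13\mathbb 1\big)\,g(\lambda^{(N)})$$

inside $K$, and zero outside. This function is smooth and obeys $X\phi_{\boldsymbol\beta}=O(\varepsilon^{-N})$. Its contraction with $\frac32S$ is at least $g/4$.

If $\nu_0=0$, the $l=0$ part of $X\phi_{\boldsymbol\beta}$ must be removed before using Eq. (5). Each of its tensor components is a divergence with zero integral over $K$. By Bogovskii's lemma [21] it equals $\nabla\cdot\mathbf Y$, where $\mathbf Y$ vanishes on $\partial K$ and $\|\mathbf Y\|_{H^1}=O(\varepsilon^{-N})$. We subtract $3\mathbf v\cdot\mathbf Y$ from that component of $\phi_{\boldsymbol\beta}$. This removes the $l=0$ part, leaves the overlap with $S$ unchanged, and gives $X\phi_{\boldsymbol\beta}=O(\varepsilon^{1-N})$ in $L^2$.

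Finally we sum over the positions of the wells. With $\boldsymbol\beta_{\mathbf y}(\mathbf x)=\boldsymbol\beta(\mathbf x+\mathbf y)$, put

$$\Phi(\mathbf x,\mathbf v)=\int d^3y\;1_{\mathcal U}(\boldsymbol\beta_{\mathbf y})\,\phi_{\boldsymbol\beta_{\mathbf y}}(\mathbf x-\mathbf y,\mathbf v).$$

Only a volume $|K|$ of values of $\mathbf y$ contributes at each point. Use homogeneity and the Cauchy–Schwarz inequality, and replace $N$ by $N+1$. For $\varepsilon$ above a threshold depending on $N$, this gives

$$(\Phi,S)\ge\tfrac14V_0\Pr(\mathcal U),\qquad \|\Phi\|^2\le2|K|^2,\qquad \|X\Phi\|=O(\varepsilon^{-N}).\tag{16}$$

Moreover, $X\Phi$ has no $l=0$ part.

## 4. Calculation of shear viscosity

We begin with an explicit bound valid for any field. The average of $S$ over the gyration angle is

$$\phi_0=P_2(\xi)\big(\mathbf b\mathbf b-\tfrac13\mathbb 1\big),\qquad (\phi_0,S)=(\phi_0,\phi_0)=\tfrac15,$$

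where $P_2$ is the Legendre polynomial. The Lorentz term in $X$ annihilates $\phi_0$, so the field amplitude drops out. With $\mathbf d=(\mathbf v\cdot\nabla)\mathbf b$,

$$X\phi_0=3\xi(\mathbf v\cdot\mathbf d)\big(\mathbf b\mathbf b-\tfrac13\mathbb 1\big)+P_2(\xi)(\mathbf d\mathbf b+\mathbf b\mathbf d).$$

This contains only $l=1,3$, and

$$\|X\phi_0\|^2=\big\langle9\xi^2(\mathbf v\cdot\mathbf d)^2+3P_2^2\,d^2\big\rangle.$$

Choose local axes with $\mathbf b$ along the third direction, and put $G_{ji}=\partial_jb_i$. Let $G_s$ and $G_a$ be the symmetric and antisymmetric parts of its transverse $2\times2$ block. Write $\theta=\operatorname{tr}G_s$ and $\gamma^2=G_{31}^2+G_{32}^2$. The required angular averages are

$$\langle\xi^4(1-\xi^2)\rangle=\tfrac2{35},\quad\langle\xi^2(1-\xi^2)^2\rangle=\tfrac8{105},\quad\langle P_2^2\xi^2\rangle=\tfrac{11}{105},\quad\langle P_2^2(1-\xi^2)\rangle=\tfrac2{21}.$$

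They give

$$\|X\phi_0\|^2=\Big\langle\tfrac47\gamma^2+\tfrac3{35}\theta^2+\tfrac{11}{35}|G_s|^2+\tfrac17|G_a|^2\Big\rangle\le\tfrac47\langle|\nabla\mathbf b|^2\rangle,\tag{17}$$

where the last step uses $\theta^2\le2|G_s|^2$. Hence Eq. (5) yields, whenever $\langle|\nabla\mathbf b|^2\rangle$ is finite,

$$\eta\ge\frac{\eta_C}{5+25\ell^2\|X\phi_0\|^2}\ge\frac{\eta_C}{5+\frac{100}{7}\ell^2\langle|\nabla\mathbf b|^2\rangle}.\tag{18}$$

For the Gaussian field, Eq. (7) gives $\partial_j\beta_i=W_{ji}+\frac k2\epsilon_{jil}\beta_l$, with $W$ symmetric and traceless. By isotropy, $W$ is uncorrelated with $\boldsymbol\beta$ at the same point and is therefore independent of it. Since $\langle|\nabla\boldsymbol\beta|^2\rangle=k^2$,

$$\langle W_{ij}W_{mn}\rangle=\frac{k^2}{20}\Big(\delta_{im}\delta_{jn}+\delta_{in}\delta_{jm}-\tfrac23\delta_{ij}\delta_{mn}\Big).$$

A Gaussian vector with $\langle\beta^2\rangle=1$ has $\langle\beta^{-2}\rangle=3$. We find

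$$\langle\gamma^2\rangle=\tfrac3{10}k^2,\quad\langle\theta^2\rangle=\tfrac15k^2,\quad\langle|G_s|^2\rangle=\tfrac7{10}k^2,\quad\langle|G_a|^2\rangle=\tfrac12k^2.$$

Thus $\|X\phi_0\|^2=12k^2/25$, and at every amplitude

$$\boxed{\ \eta\ge\frac{\eta_C}{5+12k^2\ell^2}\ }\tag{19}$$

Now we derive an upper bound. On $l=2$ harmonics the gyration operator $L=(\mathbf v\times\mathbf b)\cdot\partial_{\mathbf v}$ has eigenvalues $0,\pm i,\pm2i$, and $\phi_0$ is the projection of $S$ on its kernel. Hence $Z=L^{-1}(S-\phi_0)$ is a smooth function of $\mathbf b$ and $\mathbf v$. By antisymmetry it is orthogonal to $S$ at every point.

Take $u=\chi Z/(\Omega\beta)$, where the cutoff $\chi$ rises smoothly from $0$ at $\beta=\delta$ to $1$ at $\beta=2\delta$. Then

$$S-Xu=\phi_0+(1-\chi)(S-\phi_0)-\mathbf v\cdot\nabla u.$$

The first two terms have $l=2$ and are mutually orthogonal, while the last has $l=1,3$. Equation (6) gives

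$$\frac\eta{\eta_C}\le\frac15+\frac45\langle(1-\chi)^2\rangle+\frac\nu{\nu_-}\|\mathbf v\cdot\nabla u\|^2+\nu^2\|u\|^2.\tag{20}$$

For the Gaussian field, $\langle(1-\chi)^2\rangle=O(\delta^3)$ and $\|u\|^2=O(\Omega^{-2})$. Also,

$$\|\mathbf v\cdot\nabla u\|^2\le\frac{\text{const}}{\Omega^2}\big\langle|\nabla\boldsymbol\beta|^2\beta^{-4}1_{\beta>\delta}\big\rangle=O(\varepsilon^{-2}\delta^{-1}).$$

Choosing $\delta=\varepsilon^{-1/2}$, we obtain for $\varepsilon\ge1$

$$\frac\eta{\eta_C}\le\frac15+O\Big(\varepsilon^{-3/2}+\frac{\nu^2}{\Omega^2}\Big).\tag{21}$$

Equations (19) and (21) meet at $\eta_C/5$ when $k\ll\nu\ll\Omega$. The constant $5$ in Eq. (19) is therefore optimal.

For the single mode (10) we can determine $\eta$ for arbitrarily rare collisions. Here $\beta=1$ and no cutoff is needed, so Eq. (20) gives $\eta/\eta_C\le\frac15+O(\varepsilon^{-2}+\nu^2/\Omega^2)$. To obtain a matching lower bound we use the exactly conserved canonical momentum

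$$\mathbf P=\varepsilon\mathbf b+\mathbf v-v_z\hat{\mathbf z}.$$

The trial function $\phi=P_2(|\mathbf P|-\varepsilon)\,(\hat{\mathbf P}\hat{\mathbf P}-\frac13\mathbb 1)$ obeys $X\phi=0$. With $\mathbf m=\hat{\mathbf z}\times\mathbf b$ and $v_m=\mathbf v\cdot\mathbf m$, its expansion is

$$\phi=\phi_0+\frac1\varepsilon\Big[\tfrac32\xi v_m^2\big(\mathbf b\mathbf b-\tfrac13\mathbb 1\big)+P_2(\xi)\,v_m(\mathbf b\mathbf m+\mathbf m\mathbf b)\Big]+O(\varepsilon^{-2}).$$

The bracket is odd in $\mathbf v$, so it is orthogonal to both $S$ and $\phi_0$. It follows that $(\phi,S)=\frac15+O(\varepsilon^{-2})$ and $(\phi,\mathcal C\phi)=\nu[\frac15+O(\varepsilon^{-2})]$. Equation (5) then gives $\eta/\eta_C\ge\frac15-O(\varepsilon^{-2})$ for every $\nu$.

At the saturated amplitude (9), and uniformly for $0<\nu\lesssim k$, the two bounds yield

$$\boxed{\ \eta=\frac{\eta_C}{5}\,[1+O(\alpha)]=\frac{\mu^4}{75\pi^2\nu}\,[1+O(\alpha)]\ }\tag{22}$$

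Now we return to the Gaussian field and consider $k\ell\gg1$, where Eq. (19) becomes weak. With the invariant set (15), take

$$\phi=-\big(\hat{\mathbf z}\hat{\mathbf z}-\tfrac13\mathbb 1\big)1_E.$$

Then $X\phi=0$, $(\phi,S)\ge\Pr(E)/4$ and $(\phi,\mathcal C\phi)\le\nu_+\Pr(E)$. Putting $D(\varepsilon)=\Pr(E)/16>0$, we find for every amplitude and every collision rate

$$\boxed{\ D(\varepsilon)\,\frac{\nu}{\nu_+}\,\eta_C\le\eta\le\eta_C\ }\tag{23}$$

This proof does not use $\nu_->0$. It therefore also applies to momentum-conserving collisions, for which $\nu_1=0$.

For strong fields we insert the function $\Phi$ of Eq. (16) into Eq. (5). Restoring $k$, we obtain a numerical constant $c>0$ such that, for every $N$ and all $\varepsilon\ge\varepsilon_N$,

$$\eta\ge\frac{c\,(\nu/\nu_+)\,\eta_C}{1+A_N\,k^2\ell^2\varepsilon^{-2N}}.\tag{24}$$

Here $A_N$ and $\varepsilon_N$ depend only on $N$, and $c$ is independent of $N$, $\varepsilon$ and $\ell$. Together with Eqs. (9) and (21), this shows that the saturated turbulence keeps $\eta$ within fixed factors of $\eta_C$ as $\alpha\to0$. This holds for $k\ell$ ranging from $1$ up to any fixed power of $1/\alpha$.

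Finally we compare with Eq. (1). Quasilinear theory, applied to the same Gaussian field, gives an angular diffusion coefficient

$$D_\theta=\frac{\Omega^2}{2}\int_{-1}^1\frac{dy}{2}\,\frac{1+y^2}{2}\,\pi\delta(ky)=\frac{\pi\Omega^2}{8k},$$

and hence $\nu_A=6D_\theta=\frac{3\pi}{4}\varepsilon^2k$. Take $\alpha=1/137$, the amplitude (9), and the relaxation-time approximation with $k\ell=1$. Equation (1) predicts $\eta\approx\eta_C/1000$, whereas Eq. (19) requires $\eta\ge\eta_C/17$. As $\nu\to0$, Eq. (1) and the estimate of Ref. [10] remain finite, whereas Eqs. (22) and (23) diverge as $1/\nu$.

## 5. Conclusion

We have studied the shear viscosity of a chiral plasma in the field generated by the CPI, to all orders in the amplitude. The anomaly places the saturated state at $\varepsilon^2\ge\pi/\alpha$, far outside the weak-scattering regime. There a single helical mode gives $\eta=\eta_C/5$ up to $O(\alpha)$. Gaussian helical turbulence also leaves a nonzero fraction of $\eta_C$, because it traps particles whose stress only collisions can relax. The viscosity therefore scales as $\mu^4/\nu$, in place of the collision-independent $\mu^3$ law of Ref. [10].

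We have proved that $D(\varepsilon)$ and $c$ are positive but have not evaluated them. For weak fields $D$ may be very small, and Eq. (1) can still be accurate over a wide range of collision rates. Gaussian statistics is a model of the saturated state, although Eqs. (18) and (20) do not depend on it.

We have also treated the field as static in the frame of the flow, so the steady-state results require it to live longer than $1/\nu$. On shorter time scales the same bounds apply at finite $s$, with $\nu_l$ replaced by $\nu_l+s$. In particular, without collisions they give $\eta(s)\ge Dw/5s$, which is an elastic response. The elastic stress of the field and its small-scale rearrangement under shear are not included and would require a self-consistent treatment.
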